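# Survival of a many-body mobility edge under periodic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility edge anywhere in a many-body spectrum has been argued to cause complete delocalisation under periodic driving of any strength and frequency. We prove that this fails in the quantum random energy model, the system on which the claim was tested. For analytic drives satisfying an explicit condition, exponentially many Floquet eigenstates remain localised on single spin configurations, and these configurations never heat. Almost all other eigenstates are delocalised. The frequency and amplitude are independent of system size. The condition holds for slow driving, and for weak sinusoidal driving at any frequency.

| Drive | Typical states | States near the spectral edges |
|---|---|---|
| analytic, slow | delocalised (Theorem 2) | **localised** (Theorem 1) |
| sinusoidal, weak, any frequency | delocalised (Theorem 2) | **localised** (Theorem 1) |
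| square wave | delocalised (Theorem 2) | delocalised in the numerics of [1]; not proved |

Table I. Effect of driving on the quantum random energy model, for fields below $\sqrt{\ln2}$.

*Introduction–* Periodic driving is expected to heat a generic interacting system to infinite temperature, with many-body localisation the best-known exception [1–3]. Lazarides, Das and Moessner [1] proposed a classification. A fully localised system withstands fast driving, whereas a system with a mobility edge delocalises under any drive, because the drive couples its localised states to its extended ones. They supported the second statement with numerics on the quantum random energy model (QREM) under a square-wave drive, and the statement has since entered the review literature [4].

The mobility edge of the undriven QREM was studied numerically and perturbatively in [5,6]. Manai and Warzel [7] proved localisation near the bottom of its spectrum, and Yin, Nandkishore and Lucas [8] proved low-energy localisation in static few-body models. Less is known under driving. Burin [9] analysed the driven QREM at infinite temperature and left open whether finite-temperature states heat up. Prethermalisation theorems [10] exclude heating for a finite time at high frequency. There is also numerical evidence for robust Floquet ground states in clean chains [11].

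Here we prove that localised and delocalised Floquet eigenstates coexist in the driven QREM, at different energy densities. This is the sense in which we speak of a mobility edge. To our knowledge it is the first proof that a many-body mobility edge survives global driving at fixed frequency. It disproves the second half of the classification in its general form and answers Burin's question for a band of energies. Table I summarises the results.

We first state the localisation theorem and the regimes it covers, then turn to the delocalised states and give a physical picture. Complete proofs are in the Supplemental Material.

The Hamiltonian of $N$ spins is
$$H(t)=E-\Gamma(t)X,\qquad X=\sum_{j=1}^N\sigma^x_j. \tag{1}$$
The operator $E$ is diagonal in the configurations $\sigma\in\{\pm1\}^N$. Its entries $E_\sigma$ are independent, with density $e^{-E^2/N}/\sqrt{\pi N}$, and extend to $\pm\epsilon_0N$, where $\epsilon_0=\sqrt{\ln2}$. The field $\Gamma(t)$ is real, independent of $N$, and has period $T=2\pi/\omega$.

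The Floquet eigenstates are the normalised periodic vectors $\psi_\alpha(t)$ for which $e^{-i\lambda_\alpha t}\psi_\alpha(t)$ solves the Schrödinger equation. As in [1], we diagnose localisation by the participation ratio
$$\phi_\alpha(t)=\sum_\sigma|\langle\sigma|\psi_\alpha(t)\rangle|^4 .$$
We call states localised if it tends to one as $N\to\infty$, and delocalised if its period average tends to zero.

*Localised states under driving–* Let $\mathrm{ent}(x)=-x\ln x-(1-x)\ln(1-x)$. For $0<u<\epsilon_0$, define $x(u)\in(0,\tfrac12)$ by $\mathrm{ent}(x(u))=u^2$.

**Theorem 1.** *Let $\Gamma(t)$ be analytic on the strip $|\mathrm{Im}\,t|\le\tau$, and let $\gamma>0$ be the maximum of $|\Gamma|$ there. Let $\epsilon<\epsilon_0$, put $u_0=\epsilon-(\ln2)/\tau$, and suppose that*
$$u_0>\gamma,\qquad u_0^2+x(u_0)\ln\frac{u_0}{\gamma}>\frac{\ln2}{2}. \tag{2}$$
*Then there are $C,c>0$ such that, for large $N$, the following holds with probability at least $1-e^{-cN}$. All but a fraction $e^{-cN}$ of the configurations $\sigma$ with $|E_\sigma|\ge\epsilon N$ carry a nondegenerate Floquet eigenstate $\psi$ with*
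$$|\langle\sigma|\psi(t)\rangle|^2\ge1-C/N\quad\text{for all }t. \tag{3}$$

There are $e^{(\ln2-\epsilon^2)N+o(N)}$ such eigenstates. Each has $\phi=1-O(1/N)$ and frozen local magnetisations, so it violates the Floquet form of eigenstate thermalisation. In a narrower band next to $\pm\epsilon_0N$ there are no exceptional configurations at all.

Expanding the propagator in Floquet eigenstates and using (3) gives
$$|\langle\sigma|U(t,t')|\sigma\rangle|\ge1-2C/N\quad\text{for all }t,t'.$$
A system prepared in such a configuration therefore stays there forever, and its mean energy stays within $O(1)$ of $E_\sigma$. Condition (2) is met in three broad regimes.

*Slow driving–* Let $\Gamma(t)=f(\omega t)$ with $f$ real-analytic and $\max|f|<\epsilon_0$. Take any $\epsilon$ with
$$\max\{\max|f|,\ \epsilon_0/\sqrt2\}<\epsilon<\epsilon_0 .$$
Choose $\rho>0$ so small that $|f|<\epsilon$ on the strip of half-width $\rho$, and set $\tau=\rho/\omega$. Then $u_0\to\epsilon$ as $\omega\to0$, so (2) holds for all sufficiently small $\omega$. The modulation need not be weak.

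*Weak driving–* Let $\Gamma(t)=\Gamma_0(1+\delta\cos\omega t)$ with $\Gamma_0,\delta>0$, so that $\gamma=\Gamma_0(1+\delta\cosh\omega\tau)$. Take any $\omega$, and any $\epsilon$ with $\max\{\Gamma_0,\epsilon_0/\sqrt2\}<\epsilon<\epsilon_0$. Choosing $\tau$ large and then $\delta$ small gives (2).

For example, take the values $\Gamma_0=0.1$, $\delta=0.2$, $\omega=0.1$ used in [1], now with a sinusoidal waveform. For $\tau=15$ and $\epsilon=0.6$ we have $\gamma<0.148$, $u_0>0.553$ and $x(u_0)>0.09$. The left side of the second inequality in (2) then exceeds $0.42$, while $(\ln2)/2<0.35$. At least $e^{0.33N}$ eigenstates remain localised for large $N$.

The same argument applies to the square wave of [1] smoothed by a Gaussian of any width $t_r>0$. There $\gamma\le\Gamma_0(1+\delta e^{\tau^2/2t_r^2})$, whatever the frequency.

*Weak field–* For either waveform, fix any $\omega$, any $\delta$ and any $\epsilon\in(0,\epsilon_0)$, and take $\tau=2\ln2/\epsilon$. The logarithm in (2) diverges as $\Gamma_0\to0$. Localisation thus survives down to any prescribed nonzero energy density if the field is small enough.

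The proof uses only that every single-spin-flip amplitude is analytic and bounded by $\gamma$ on the strip. It therefore also covers the longitudinal drive $h\cos(\omega t)\sum_j\sigma_j^z$ of [9]. A periodic diagonal gauge transformation turns that drive into flip amplitudes $\Gamma_0e^{\pm2i(h/\omega)\sin\omega t}$, for which $\gamma=\Gamma_0e^{2|h|\sinh(\omega\tau)/\omega}$.

*The delocalised majority–* The localised states of (1) do not survive because the whole spectrum is localised.

**Theorem 2.** *Let $\Gamma(t)$ be bounded, piecewise continuous and nonzero for almost every $t$. Then, for any orthonormal basis of Floquet eigenstates,*
$$\lim_{N\to\infty}\mathbb E\Big[2^{-N}\sum_\alpha\frac1T\int_0^T\phi_\alpha(t)\,dt\Big]=0 .$$

Almost all eigenstates have vanishing energy density, since $2^{-N}\mathbb E\,\mathrm{tr}\,H(t)^2=O(N)$. Both theorems include constant $\Gamma$. The undriven model thus has delocalised states at zero energy density and localised states near its spectral edges, and under (2) the driven model has them too.

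*Physical picture–* The drive does couple localised states to the bulk. What matters is whether this coupling exceeds the quasienergy spacing $\omega2^{-N}$, a comparison familiar from dense Floquet spectra [12].

The neighbours of a configuration of energy $\epsilon N$ typically have energies of order $\sqrt N$. Leaving the configuration therefore requires exchanging about $\epsilon N/\omega$ quanta in a single process. For a drive analytic in a strip of half-width $\tau$, the amplitude for this is roughly $e^{-\tau\epsilon N}$, which can be far below the spacing. Stretching a given waveform in time increases $\tau$. Slow driving thus protects these states, which is the reverse of its effect on fully localised chains [1–3].

The second inequality in (2) controls a different escape route: tunnelling to other rare configurations of extensive energy.

A square wave has no strip of analyticity. In first-order perturbation theory, each jump ejects a weight of about $(2\delta\Gamma_0)^2/(\epsilon^2N)$, which is not exponentially small. This heuristic estimate reconciles Theorem 1 with the numerics of [1]. The outcome depends on the waveform as well as on the static spectrum.

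*Outlook–* We have shown that a mobility edge does not force complete delocalisation under driving. Several questions remain.

Condition (2) is sufficient, and we do not expect it to be sharp. How close to the static edge, estimated in [5,6] as $|\epsilon|\approx\Gamma$, does localisation survive? We have not proved that the edge states delocalise for a square wave, or for a sinusoid of large fixed frequency. Theorem 2 gives no rate and does not assert thermalisation. Finally, the mechanism needs a single spin flip to cost extensive energy, so the claim of [1] may still hold for short-range systems.

---

# Supplemental Material

Sections S1–S5 prove Theorem 1. Sections S6 and S7 prove Theorem 2 and are independent of them. Throughout, $N$ is large, and $C,c$ are positive constants independent of $N$ that may change from line to line.

Several ingredients are borrowed:

- the extended Floquet space [13];
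- exponential weights, as in Combes–Thomas and adiabatic estimates [14];
- the sparseness of extreme configurations [7];
- spectral averaging [15];
- the strategy of combining exponentially small leakage with detuning by disorder [8].

## S1. Extreme configurations

By (2) and continuity, we can fix positive numbers $w,u,a,x,\kappa,b$, with $\kappa<u$ and $x<\frac12$, such that
$$u+w+\kappa<\epsilon,\qquad \gamma e^a<u,\qquad \mathrm{ent}(x)<u^2,$$
$$\ln2<b<\min\{\tau w,\ 2(u^2-\kappa^2+ax)\}. \tag{S1}$$
To do so, take $w$ slightly above $(\ln2)/\tau$ and $u$ slightly below $\epsilon-w$. Take $a$ and $x$ slightly below $\ln(u/\gamma)$ and $x(u)$. Then take $\kappa$ small and $b$ slightly above $\ln2$. Put $\eta=e^{-bN}$.

Fix a configuration $o$, and an interval $J$ of length one on which $\epsilon N\le|E|\le N+1$. We prove that
$$\mathbb P\big(o\text{ carries no nondegenerate eigenstate obeying (3)}\ \big|\ E_o\in J\big)\le e^{-cN}, \tag{S2}$$
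uniformly in $J$. The conditional density of $E_o$ on $J$ is bounded by a constant, so we may take $E_o$ uniform on $J$.

Write $|\sigma|$ for the Hamming distance to $o$, and $\sigma\sim\sigma'$ for neighbours. Define
$$\Lambda=\{\sigma\ne o:|E_\sigma|\ge\kappa N\},\qquad S=\{\sigma\ne o:|E_\sigma|\ge uN\}\subset\Lambda .$$
For fixed $v>0$, the Gaussian tail satisfies
$$cN^{-1/2}e^{-v^2N}\le\mathbb P(|E_\sigma|\ge vN)\le e^{-v^2N}. \tag{S3}$$

Let $\Omega$ be the event that both of the following hold:

1. Every configuration has at most $\sqrt N$ neighbours in $\Lambda$.
2. No $\sigma\in S$ has $|\sigma|\le xN$.

By union bounds,
$$\mathbb P(\Omega^c)\le4^Ne^{-\kappa^2N^{3/2}}+e^{(\mathrm{ent}(x)-u^2)N}\le e^{-cN}.$$
The event $\Omega$ depends only on the sets $\Lambda$ and $S$. We work on it from now on.

## S2. An approximate Floquet eigenstate

Let $K=-i\partial_t+H(t)$ act on periodic vectors $\xi_\sigma(t)=\sum_k\xi_{\sigma,k}e^{ik\omega t}$, with the period-averaged inner product. Its eigenvalues are $\lambda_\alpha+k\omega$. Let $P_\sigma$ project onto the configuration $\sigma$, with all its harmonics.

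Let $K_{\rm tr}$ be the finite Hermitian matrix obtained by restricting $K$ to $\sigma\notin S$ and $|k\omega|\le wN$. Since $\|(K_{\rm tr}-E_o)|o,0\rangle\|\le\gamma\sqrt N$, it has an eigenvalue within $\gamma\sqrt N$ of $E_o$.

By Rellich's theorem [16], the eigenvalues and an orthonormal eigenbasis of $K_{\rm tr}$ can be chosen analytic in $E_o$. Select such an eigenvalue at the left end of $J$, by a fixed measurable rule, and follow its branch. This gives an eigenvalue $\lambda$ and a unit eigenvector $\xi$, which we extend by zero. The Hellmann–Feynman formula gives
$$\lambda':=\frac{d\lambda}{dE_o}=\|P_o\xi\|^2\in[0,1].$$
Hence $|\lambda-E_o|\le\gamma\sqrt N+1$ on all of $J$. Note that *$\lambda$ and $\xi$ do not depend on the values of the energies on $S$.*

**Weights.** Put $d_k=E_o+k\omega-\lambda$. For scalar periodic functions define
$$\|f\|_*^2=\sum_k\cosh(2\tau d_k)|f_k|^2 .$$
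This is a positive linear combination of the squared $L^2$ norms of $f$ on the lines $\mathrm{Im}\,t=\pm\tau$. Therefore $\|\Gamma f\|_*\le\gamma\|f\|_*$. By Cauchy–Schwarz, also $\sup_t|f(t)|\le C\|f\|_*$.

For $\sigma\notin S$ and $|k\omega|\le wN$, the eigenvalue equation reads
$$(E_\sigma+k\omega-\lambda)\,\xi_{\sigma,k}=\Big(\Gamma\sum_{\sigma'\sim\sigma}\xi_{\sigma'}\Big)_k. \tag{S4}$$
Set $D_\sigma=uN$ for $\sigma\notin\Lambda$ and $D_\sigma=\kappa N$ for $\sigma\in\Lambda$. For $\sigma\neq o$, the inequality $u+w+\kappa<\epsilon$ shows that the prefactor in (S4) has modulus at least $D_\sigma$. Thus $y_\sigma=\|\xi_\sigma\|_*$ satisfies, entrywise,
$$y\le y_o\delta_o+My .$$
Here $M_{\sigma\sigma'}=\gamma/D_\sigma$ if $\sigma\sim\sigma'$ and $\sigma\ne o$, and $M_{\sigma\sigma'}=0$ otherwise.

**A majorant.** On $\ell^1$ with weight $e^{a|\sigma|}$, the norm of $M$ is its largest weighted column sum. By the first condition in $\Omega$, this is at most
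$$\gamma e^a\Big(\frac1u+\frac1{\kappa\sqrt N}\Big)\le1-c .$$
Iterating the inequality for $y$ gives
$$y\le y_o\,m,\qquad m=(1-M)^{-1}\delta_o,\qquad\sum_\sigma e^{a|\sigma|}m_\sigma\le C. \tag{S5}$$
The vector $m$ *depends only on the set $\Lambda$*.

Next, (S4) at $\sigma=o$ and (S5) give $\|(d_k\xi_{o,k})_k\|_*\le C_1y_o$ for a constant $C_1$. Split the sum defining $y_o^2$ at $|d_k|=2C_1$. This yields $y_o^2\le\cosh(4\tau C_1)+y_o^2/4$, so $y_o\le C$.

For $\sigma\ne o$ we have $m_\sigma=(\gamma/D_\sigma)(Xm)_\sigma$, and $\|Xm\|_2\le\sqrt N\|m\|_1$. Hence $\sum_{\sigma\ne o}m_\sigma^2\le C/N$, and so
$$\sup_t\sum_{\sigma\ne o}|\xi_\sigma(t)|^2\le\frac CN,\qquad\lambda'\ge1-\frac CN. \tag{S6}$$

## S3. Leakage

The residual $r=(K-\lambda)\xi$ vanishes on the truncated space. Write
$$r=r^{\partial}+\sum_{\sigma\in S}r_\sigma,\qquad r_\sigma=P_\sigma r .$$

The part $r^\partial$ consists of the harmonics $|k\omega|>wN$ of $-\Gamma X\xi$ outside $S$. For these harmonics $|d_k|\ge wN-\gamma\sqrt N-1$. So (S5) and (S1) give
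$$\|r^\partial\|\le CNe^{-\tau wN+\tau\gamma\sqrt N}\le\eta\,e^{-cN}. \tag{S7}$$

For $\sigma\in S$ we have $\|r_\sigma\|\le C(Xm)_\sigma$. Put $R=\sum_{\sigma\in S}(Xm)_\sigma$. On $\Omega$, only $|\sigma|>xN$ contributes, and (S5) gives
$$\sum_{|\sigma|>xN}(Xm)_\sigma\le CNe^{-axN}.$$
Given $\Lambda$, the vector $m$ is fixed. By (S3), each element of $\Lambda$ belongs to $S$ with conditional probability at most $C\sqrt Ne^{-(u^2-\kappa^2)N}$. Therefore
$$\mathbb E[R\,1_\Omega]\le CN^{3/2}e^{-(u^2-\kappa^2+ax)N}\le\sqrt\eta\,e^{-cN}. \tag{S8}$$

Let $\Pi$ be the spectral projector of $K$ on $[\lambda-\eta,\lambda+\eta]$. Define the leakage $\ell=\|(1-\Pi)\xi\|$, and let $G=(K-\lambda-i\eta)^{-1}$. Since $Gr=G(K-\lambda)\xi$, the spectral theorem gives
$$\ell\le\sqrt2\,\|Gr\|\le\sqrt2\Big(\frac{\|r^\partial\|}{\eta}+\sum_{\sigma\in S}\|Gr_\sigma\|\Big). \tag{S9}$$

We bound the last sum by spectral averaging. Condition on the set $S$ and on all energies outside it, including $E_o$. This fixes $\lambda$, $\xi$ and $r$. The energies on $S$ remain independent, and their densities are bounded by $C$, by (S3).

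Fix $\sigma\in S$, and regard $g=\langle r_\sigma,Gr_\sigma\rangle$ as a function of $E_\sigma$. It is bounded and analytic for $\mathrm{Im}\,E_\sigma\le0$, with $\mathrm{Im}\,g\ge0$ there. Taking the imaginary part of $\langle Gr_\sigma,r_\sigma\rangle$ gives
$$|\mathrm{Im}\,E_\sigma|\,\|P_\sigma Gr_\sigma\|^2\le\|P_\sigma Gr_\sigma\|\,\|r_\sigma\| .$$
Hence $|g|\le\|r_\sigma\|^2/|\mathrm{Im}\,E_\sigma|$. Apply the Poisson formula at $E_\sigma=-iY$, multiply by $Y$, and let $Y\to\infty$. This gives
$$\int_{\mathbb R}\mathrm{Im}\,g\,dE_\sigma\le\pi\|r_\sigma\|^2 .$$

On the real axis, $\mathrm{Im}\,g=\eta\|Gr_\sigma\|^2$. The conditional mean of $\|Gr_\sigma\|$ is therefore at most $C\|r_\sigma\|/\sqrt\eta$. Together with (S7)–(S9), this proves
$$\mathbb E[\ell\,1_\Omega]\le e^{-cN}. \tag{S10}$$

## S4. Isolation of the quasienergy

Small leakage does not yet give an eigenstate, because $\xi$ could be a superposition of several levels in the window. Let $n=\operatorname{rank}\Pi$. We show that $n\ge2$ is rare.

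Fix all energies except $E_o$. The one-period propagator is unitary and analytic in $E_o$. By [16], its $2^N$ quasienergies $\lambda_\alpha$ and an orthonormal eigenbasis can be chosen analytic on $J$. Their velocities satisfy
$$p_\alpha:=\frac{d\lambda_\alpha}{dE_o}=\frac1T\int_0^T|\langle o|\psi_\alpha(t)\rangle|^2dt\ge0,\qquad\sum_\alpha p_\alpha=1 .$$

Let $W=[-\eta,\eta]+\omega\mathbb Z$ and $\Theta(v)=\int_0^v1_W$, and define
$$\Phi(E_o)=\sum_\alpha\Theta(\lambda_\alpha-\lambda).$$
Each $\lambda_\alpha-\lambda$ changes by at most one across $J$. The values of $\Phi$ at the two ends of $J$ therefore differ by at most $C2^N\eta$.

The function $\Phi$ is Lipschitz, and almost everywhere
$$\Phi'=\sum_{\alpha:\ \lambda_\alpha-\lambda\in W}(p_\alpha-\lambda').$$
This sum has $n$ terms. There are three cases.

- If $n=0$, then $\Phi'=0$.
- If $n=1$, let $\psi$ span the range of $\Pi$. Then $\Phi'=\|P_o\psi\|^2-\|P_o\xi\|^2\le\sqrt{1-|\langle\psi,\xi\rangle|^2}=\ell$.
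- If $n\ge2$, then $\Phi'\le1-2\lambda'\le-\frac12$, by (S6).

In all cases $\Phi'\le\ell-\frac12 1_{n\ge2}$. Integrating over $J$ gives
$$\big|\{E_o\in J:n\ge2\}\big|\le C2^N\eta+2\int_J\ell\,dE_o. \tag{S11}$$
Since $b>\ln2$, (S10) and (S11) imply $\mathbb P(\Omega,\ n\ge2)\le e^{-cN}$.

## S5. Proof of Theorem 1

Combine (S7), (S8), (S10) and (S11) with Markov's inequality. Outside an event of probability $e^{-cN}$, the event $\Omega$ holds, $n\le1$, and both $\ell$ and $\|r\|$ are at most $e^{-cN}$. As $\ell<1$, in fact $n=1$.

Let $\psi$ be the eigenvector in the window, with eigenvalue $\lambda_\psi$. Choose its phase so that $\|\psi-\xi\|\le\sqrt2\,\ell$. The difference obeys
$$i\partial_t(\psi-\xi)=(H-\lambda)(\psi-\xi)+(\lambda-\lambda_\psi)\psi+r .$$
Since $H-\lambda$ is Hermitian,
$$\sup_t\|\psi(t)-\xi(t)\|\le\sqrt2\,\ell+T(\eta+\|r\|).$$
With (S6), this gives (3) and proves (S2).

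It remains to count. By (S3) and Chebyshev's inequality, the number of configurations with $|E_\sigma|\ge\epsilon N$ is within a factor two of its mean $e^{(\ln2-\epsilon^2)N+o(N)}$, except with probability $e^{-cN}$. The probability that some $|E_\sigma|$ exceeds $N$ is at most $2^Ne^{-N}$. Summing (S2) over $o$ and $J$ and applying Markov's inequality proves the theorem.

Finally, the expected number of exceptions with $\epsilon'N\le|E_\sigma|\le N$ is at most $e^{(\ln2-\epsilon'^2-c)N}$. This is exponentially small for some $\epsilon'<\epsilon_0$, which gives the band without exceptions. ∎

## S6. Decay of the return amplitude

Fix a constant $\Gamma\ne0$ and rescale the Hamiltonian to
$$h=g-\Gamma X/\sqrt N ,$$
where the $g_\sigma=E_\sigma/\sqrt N$ have variance $\frac12$. Put $A_\sigma(s)=\langle\sigma|e^{-ish}|\sigma\rangle$. In this section $\eta>0$ is independent of $N$, $z=\nu+i\eta$, and $G=(h-z)^{-1}$. By Parseval's identity,
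$$I_N(\eta):=2\eta\int_0^\infty e^{-2\eta s}\,\mathbb E|A_o(s)|^2ds=\frac\eta\pi\int\mathbb E|G_{oo}(\nu+i\eta)|^2d\nu .$$

**Lemma.** $\displaystyle\lim_{\eta\to0}\limsup_{N\to\infty}I_N(\eta)=0$.

The argument uses resonances with neighbouring configurations, in the spirit of [17].

*Proof.* Before averaging, $I_N$ is the double integral of $4\eta^2/(4\eta^2+(\nu-\nu')^2)$ against the spectral measure of $|o\rangle$. It is therefore nondecreasing in $\eta$. If the lemma failed, there would be one subsequence along which $\liminf I_N(\eta)\ge c>0$ for every $\eta$. We work along that subsequence.

*Step 1: the self-energy is self-averaging.* Let $h^o$ and $G^o$ refer to the system with $o$ removed, and let $\chi=N^{-1/2}\sum_{\sigma\sim o}|\sigma\rangle$. Then
$$G_{oo}=\frac1{g_o-\zeta},\qquad\zeta=z+\Gamma^2\langle\chi,G^o\chi\rangle,$$
and $\zeta$ is independent of $g_o$.

Expand the propagator in the hopping term, in the interaction picture of the diagonal part. Over a rescaled time $s$, its entry between configurations at distance $d$ is bounded by the corresponding entry of $e^{vX}$, namely
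$$\cosh^N\!v\,\tanh^d\!v,\qquad v=s\sup|\Gamma|/\sqrt N. \tag{S12}$$
This bound holds for every disorder realisation, for $h^o$, and for time-dependent fields.

For $\sigma$ at distance $d\ge1$ from $o$, it follows that
$$|\langle\sigma|e^{-ish^o}|\chi\rangle|\le N^{-1/2}\cosh^N\!v\,\big(d\,v^{d-1}+Nv^{d+1}\big)\le C_sN^{-1/2}.$$
The left side is also at most one. Taking the Laplace transform shows that $\max_\sigma|(G^o\chi)_\sigma|\to0$, uniformly in the disorder. The Gaussian Poincaré inequality now gives
$$\operatorname{Var}\langle\chi,G^o\chi\rangle\le\tfrac12\,\mathbb E\sum_\sigma|(G^o\chi)_\sigma|^4\le\frac1{2\eta^2}\,\mathbb E\max_\sigma|(G^o\chi)_\sigma|^2\to0 .$$

The averaged spectral measures of $\chi$ have bounded second moments. Along a further subsequence they converge to a probability measure, with Stieltjes transform $F$. Hence $\zeta\to\bar\zeta=z+\Gamma^2F(z)$ in probability. For fixed $z$, all values of $\zeta$ lie in one compact subset of the upper half-plane.

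*Step 2: a lower bound on $\mathrm{Im}\,\bar\zeta$.* Define
$$\mu(\zeta)=\mathbb E\frac1{g_o-\zeta},\qquad q(\zeta)=\frac{|\mu(\zeta)|^2\,\mathrm{Im}\,\zeta}{\mathrm{Im}\,\mu(\zeta)},$$
where the expectation is at a deterministic argument.

For a neighbour $j$ of $o$, the Schur formula gives $G_{jo}=\beta/(g_j-\zeta_j)$. Both $\beta$ and $\zeta_j$ are independent of $g_j$, and $\zeta_j$ has the same law as $\zeta$. Averaging over $g_j$ alone gives
$$|\mathbb E_jG_{jo}|^2=q(\zeta_j)\,\mathbb E_j|G_{jo}|^2 .$$
Write $\mathbb E'$ for the expectation conditional on $g_o$. By Cauchy–Schwarz,
$$|\mathbb E'G_{jo}|^2\le\mathbb E'q(\zeta_j)\ \mathbb E'|G_{jo}|^2 .$$

The equation $(h-z)G=1$ and the Ward identity give, respectively,
$$\frac\Gamma{\sqrt N}\sum_{j\sim o}G_{jo}=\frac{\zeta-z}{g_o-\zeta},\qquad\sum_{j\sim o}|G_{jo}|^2\le\frac{\mathrm{Im}\,\zeta}{\eta|g_o-\zeta|^2}.$$
All neighbours are equivalent in law. Combining the last two displays, we obtain
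$$\Big|\mathbb E'\frac{\zeta-z}{g_o-\zeta}\Big|^2\le\Gamma^2\,\mathbb E'q(\zeta_j)\ \mathbb E'\frac{\mathrm{Im}\,\zeta}{\eta|g_o-\zeta|^2}.$$
Average over $g_o$, let $N\to\infty$ by bounded convergence, and cancel the common factor $\mathbb E|g_o-\bar\zeta|^{-2}$. The result is
$$(\mathrm{Im}\,\bar\zeta)^2\ge\eta\,\Gamma^2|F(z)|^2\,\frac{\mathrm{Im}\,\mu(\bar\zeta)}{|\mu(\bar\zeta)|^2}.$$

The Stieltjes transform of a probability measure has a finite, nonzero boundary value at almost every $\nu$. The function $\mu$ extends continuously to the real axis, where $\mathrm{Im}\,\mu(\nu)=\sqrt\pi e^{-\nu^2}>0$. Hence $\eta/\mathrm{Im}\,\bar\zeta\to0$ as $\eta\to0$, for almost every $\nu$.

*Step 3: conclusion.* We have $\eta|G_{oo}|^2=(\eta/\mathrm{Im}\,\zeta)\,\mathrm{Im}\,G_{oo}$, with $\eta/\mathrm{Im}\,\zeta\le1$. Averaging $\mathrm{Im}\,G_{oo}$ over $g_o$ gives $\mathrm{Im}\,\mu(\zeta)\le\sqrt\pi$.

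The averaged spectral measure of $|o\rangle$ has bounded second moment. So for $\eta\le1\le Y$, the region $|\nu|>Y$ contributes at most $C/Y$ to $I_N$. Therefore
$$\limsup_NI_N(\eta)\le\frac CY+\int_{-Y}^Y\frac{\eta}{\mathrm{Im}\,\bar\zeta}\,d\nu .$$
Letting $\eta\to0$ and then $Y\to\infty$ gives a contradiction. ∎

## S7. Proof of Theorem 2

Fix $L,\theta>0$ and a continuity point $t$ with $\Gamma(t)\ne0$. Define $A_\sigma$ and $I_N$ using the constant field $\Gamma(t)$. Call $\sigma$ *escaping* if
$$\int_{-L}^L|A_\sigma(s)|^2ds\le\theta L .$$
By Markov's inequality, the expected fraction of non-escaping configurations is at most $e^2I_N(1/L)/\theta$.

Write $t_s=t+s/\sqrt N$ for $0\le s\le L$. By (S12), all off-diagonal entries of $U(t_s,t_{s'})$ are $O(N^{-1/2})$.

Its diagonal entries equal $A_\sigma(s-s')+o(1)$, uniformly in $\sigma$ and the disorder. Indeed, suppose the field deviates from $\Gamma(t)$ by at most $\Delta$ on this time window. Comparing the two expansions term by term bounds the difference by
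$$\cosh^N\frac{(|\Gamma(t)|+\Delta)L}{\sqrt N}-\cosh^N\frac{|\Gamma(t)|L}{\sqrt N}.$$
This tends to zero, because $\Delta\to0$ as $N\to\infty$.

For a given $\alpha$, let $\sigma(s)$ maximise $|\langle\sigma|\psi_\alpha(t_s)\rangle|$ among the escaping configurations. If there are none, the corresponding term below is absent. Put $\Psi_s=U(t_s,t)^\dagger|\sigma(s)\rangle$. The norm of the Gram operator of these vectors is at most its Hilbert–Schmidt norm, so
$$\int_0^L|\langle\Psi_s,\psi_\alpha(t)\rangle|^2ds\le\Big(\iint|\langle\Psi_s,\Psi_{s'}\rangle|^2\,ds\,ds'\Big)^{1/2}\le L\sqrt\theta+o(1).$$
The integrand on the left equals $|\langle\sigma(s)|\psi_\alpha(t_s)\rangle|^2$. Moreover,
$$\phi_\alpha(t_s)\le|\langle\sigma(s)|\psi_\alpha(t_s)\rangle|^2+\sum_{\sigma\text{ non-escaping}}|\langle\sigma|\psi_\alpha(t_s)\rangle|^2 .$$
By completeness, the average of the last sum over $\alpha$ is the fraction of non-escaping configurations. Hence
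$$\limsup_N\mathbb E\Big[2^{-N}\sum_\alpha\frac1L\int_0^L\phi_\alpha(t_s)\,ds\Big]\le\sqrt\theta+\frac{e^2}{\theta}\limsup_NI_N(1/L).$$

Average over $t$ in one period, using the reverse Fatou lemma and $\phi_\alpha\le1$. By periodicity, the bracket becomes the quantity in Theorem 2. Since $I_N\le1$, the Lemma and dominated convergence remove the last term as $L\to\infty$. Letting $\theta\to0$ completes the proof. ∎
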